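# Efficient Universal Estimation of Directed Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Permuter, Zhao, Kim, and Weissman proposed four estimators of the directed information rate based on universal probability assignments. Their convergence rates exceed $n^{-1/2}$ by logarithmic factors, cover only two of the estimators, and require both the pair of processes and the output alone to be Markov. The later $n^{-1/2}$ bound for the plug-in estimator keeps this requirement. We remove it. For each of the four estimators we construct probability assignments that make it strongly consistent for every stationary ergodic pair, and give it the rate $n^{-1/2}$ for every pair generated by an irreducible hidden chain with an unknown finite number of states. No positivity, aperiodicity, or identifiability is assumed. The leading constant is optimal in the local minimax sense, and the dependence on the relaxation time is minimax optimal. For Markov pairs with a known bound on the order, we also determine the optimal constant and attain it in time $O(n\log n)$, again with no assumption on the output.

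## I. Introduction

Directed information goes back to Marko [2] and Massey [3]. It characterizes the capacity of many channels with feedback, and it measures causal influence between time series without a linear model [4], [5]. In applications, the directed information rate $\bar I$ from $\mathbf X$ to $\mathbf Y$ must be estimated from a single trajectory.

Jiao et al. [1] defined four estimators $\hat I_1,\dots,\hat I_4$ from universal probability assignments. For all stationary ergodic pairs, they proved that $\hat I_1$ converges almost surely and in $L_1$, and that $\hat I_2$ converges in $L_1$. Their other guarantees use context-tree weighting (CTW) and assume that $(\mathbf X,\mathbf Y)$ and $\mathbf Y$ are both irreducible aperiodic Markov chains of order at most the tree depth. Under this assumption they obtained the $L_1$ rates $n^{-1/2}\log n$ for $\hat I_1$ and $n^{-1/2}(\log n)^{3/2}$ for $\hat I_2$, and consistency without a rate for $\hat I_3$ and $\hat I_4$. They also proved a minimax lower bound of order $n^{-1/2}$. Kontoyiannis and Skoularidou [6] attained this order with a plug-in estimator and proved a central limit theorem. To identify its limit with $\bar I$, they too assume that $\mathbf Y$ is Markov.

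That assumption fails already for a Markov chain observed through a binary symmetric channel. Schamberg and Coleman [7] showed that, apart from special dependence structures, it fails for almost every parameter value in the first-order models they consider. For processes with unbounded memory, block-frequency estimators have been analyzed under sufficiently fast loss of memory [8], or under uniform positivity and coupling conditions [9]. There is also an obstacle to optimal constants. Schürmann [10] showed that, with Dirichlet predictors on a nonuniform i.i.d. source, the entropy estimate underlying $\hat I_2$ has twice the asymptotic variance of the one underlying $\hat I_1$.

This paper makes three contributions.

1. We attain the rate $n^{-1/2}$ for every hidden Markov pair, with a finite-sample bound and the optimal leading constant.
2. We modify any probability assignment so that $\hat I_2$, $\hat I_3$, or $\hat I_4$ stays within $O(n^{-2/3}\log n)$ of $\hat I_1$ on every sequence. All four estimators thus have the same asymptotic guarantees.
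3. For Markov pairs of known order, we give an optimal estimator with nearly linear running time.

Several ingredients come from earlier work. Our mixture over hidden Markov models and its redundancy bound are standard; see Han, Jiang, and Wu [11], who also use the classical fact [12] that a finite state bounds the information between past and future. Central limit theorems for the ordinary information function $-\log P(Y^n)$ are due to, among others, Han [13] for regular hidden Markov models and Haydn [14] for mixing measures. We need a version for causally conditioned probabilities with an explicit remainder, and we obtain it by Gordin's martingale method [15]. Han and Marcus [16] proved analyticity of the hidden Markov entropy rate under positivity or contraction conditions; we prove the differentiability we need without them. Our modification of the assignments is a form of defensive forecasting [17]. Calibrating the entropy of a predictor was studied in a different setting in [18].

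Section II fixes the notation and the class of processes. Section III recalls the estimators and calibrates them. Section IV states the upper and lower bounds, Section V treats Markov pairs of known order, and Section VI lists what remains open. All proofs are in the Appendices.

## II. Preliminaries

Let $Z_i=(X_i,Y_i)$ take values in the finite set $\mathcal Z=\mathcal X\times\mathcal Y$, where $|\mathcal X|,|\mathcal Y|\ge2$. Logarithms are natural, $C$ and $c$ denote positive absolute constants, and $\|\cdot\|_p$ is the $L_p$ norm.

### A. Directed Information

A probability mass function (pmf) $Q$ on $\mathcal Z^n$ factors as $Q(z^n)=Q(y^n\|x^n)\,Q(x^n\|y^{n-1})$, where

$$Q(y^n\|x^n)=\prod_{i=1}^nQ(y_i|x_i,z^{i-1}),\qquad Q(x^n\|y^{n-1})=\prod_{i=1}^nQ(x_i|z^{i-1}).$$

For a stationary pair with law $P$, define the *directed information density*

$$\imath_n=\log\frac{P(Y^n\|X^n)}{P(Y^n)}.$$

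Its mean is the directed information $I(X^n\to Y^n)$. The directed information rate is

$$\bar I=\lim_{n\to\infty}\frac{\mathbb E\imath_n}{n}=H(Y_0|Y_{-\infty}^{-1})-H(Y_0|X_0,Z_{-\infty}^{-1})\in[0,\log|\mathcal Y|].$$

### B. Finite-State Pairs

**Definition 1.** Let $W(z,s'|s)$ be a probability kernel on $K$ states whose state matrix $M(s,s')=\sum_zW(z,s'|s)$ is irreducible. Let $(S_i,Z_i)_{i\in\mathbb Z}$ be the stationary process with

$$\mathbb P(Z_i=z,S_i=s'\mid\mathcal F_{i-1})=W(z,s'|S_{i-1}),\qquad \mathcal F_i=\sigma(S_j,Z_j:j\le i).$$

We call $(\mathbf X,\mathbf Y)$ a *finite-state pair* and $W$ a *representation* of it. The states are not observed.

The process $(S_i,Z_i)$ is ergodic. We write $T$ for its shift and $\mu$ for the law of $S_0$. Every stationary ergodic Markov pair of order at most $D\ge1$ is a finite-state pair. Its *canonical representation* has $S_i=Z_{i-D+1}^i$, restricted to the blocks of positive probability.

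Following [19], we measure mixing by the *relaxation time* $\tau$, the least $t\ge1$ such that

$$\|f-\textstyle\int f\,d\mu\|_{L_2(\mu)}\le t\,\|f-Mf\|_{L_2(\mu)}\quad\text{for all }f.\tag{1}$$

It is finite for every irreducible chain, including periodic ones.

### C. Universal Probability Assignment

A probability assignment $Q$ on an alphabet $\mathcal A$ specifies a pmf $Q(\cdot|a^{i-1})$ for every history. It is *universal* if $n^{-1}\mathbb E\log(P(A^n)/Q(A^n))\to0$ for every stationary $P$. It is *pointwise universal* if $\limsup n^{-1}\log(P(A^n)/Q(A^n))\le0$ almost surely for every stationary ergodic $P$.

Let $R_K$ be the law of the output of a random $K$-state kernel. Its initial state is uniform, and its rows are independent and uniform on the simplex over $\mathcal A\times\{1,\dots,K\}$. Set

$$R=\sum_{K\ge1}\frac{R_K}{K(K+1)}.\tag{2}$$

We write $R$ for this mixture on $\mathcal Z$ and $R'$ for the one on $\mathcal Y$.

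## III. Four Estimators

Given assignments $Q$ on $\mathcal Z$ and $Q'$ on $\mathcal Y$, put $q_i=Q(\cdot|Z^{i-1})$ and $q_i'=Q'(\cdot|Y^{i-1})$. The estimators of [1] are

$$\hat I_1=\frac1n\sum_{i=1}^n\log\frac{q_i(Y_i|X_i)}{q_i'(Y_i)},\qquad \hat I_2=\frac1n\sum_{i=1}^n\Big[H(q_i')-\sum_xq_i(x)H\big(q_i(\cdot|x)\big)\Big],$$

$$\hat I_3=\frac1n\sum_{i=1}^nD\big(q_i(\cdot|X_i)\,\big\|\,q_i'\big),\qquad \hat I_4=\frac1n\sum_{i=1}^n\sum_xq_i(x)D\big(q_i(\cdot|x)\,\big\|\,q_i'\big).$$

The second is bounded and the last two are nonnegative. In [1], the sums in $\hat I_2$ and $\hat I_4$ run from $2$ to $n+1$. For our assignments this changes them by $O(n^{-1}\log(n|\mathcal Z|))$, so either convention may be used.

The last three estimators replace realized log-probabilities by their expectations under the forecast. At a small cost in redundancy, the forecast can be chosen so that the accumulated difference is negligible.

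**Proposition 1 (Calibration).** *Let $R,R'$ be any assignments on $\mathcal Z,\mathcal Y$ with positive conditional probabilities, and let $k\in\{2,3,4\}$. There are assignments $Q,Q'$ such that, for every $n$ and every $z^n$,*

$$Q(z^n)\ge\tfrac12e^{-n^{1/3}}R(z^n),\qquad Q'(y^n)\ge\tfrac12e^{-n^{1/3}}R'(y^n),\tag{3}$$

*and the estimators computed from $Q,Q'$ satisfy*

$$|\hat I_k-\hat I_1|\le Cn^{-2/3}\log(n|\mathcal Z|).\tag{4}$$

Let $\hat I_1^*$ be the first estimator computed from the mixtures (2). For $k\ge2$, let $\hat I_k^*$ be the $k$th estimator computed from the assignments that Proposition 1 produces from those mixtures. These estimators use only the data and the alphabets.

## IV. Performance Guarantees

**Theorem 1.** *Let $k\in\{1,2,3,4\}$.*

*(a) For every stationary ergodic pair, $\hat I_k^*\to\bar I$ almost surely and in $L_1$.*

*(b) For every finite-state pair, the limit $\sigma^2=\lim_n\operatorname{Var}(\imath_n)/n$ exists. Given a representation with $K$ states and relaxation time $\tau$,*

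$$\sigma^2\le C(\tau\log|\mathcal Z|+\log K)\log|\mathcal Y|.$$

*Moreover, there are stationary martingale differences $m_i$ for $(\mathcal F_i)$, with $\|m_i\|_2=\sigma$, such that for all $n$*

$$\Big\|\hat I_k^*-\bar I-\frac1n\sum_{i=1}^nm_i\Big\|_2\le C\,\frac{K^2|\mathcal Z|\log(n+1)+\tau\log|\mathcal Z|}{n}+C\,\mathbf 1_{\{k\ge2\}}\frac{\log(n|\mathcal Z|)}{n^{2/3}}.\tag{5}$$

*(c) For every finite-state pair, $\sqrt n(\hat I_k^*-\bar I)\Rightarrow N(0,\sigma^2)$, and*

$$\sqrt n\,\mathbb E|\hat I_k^*-\bar I|\to\sqrt{2/\pi}\,\sigma,\qquad \limsup_{n\to\infty}\frac{\sqrt n\,|\hat I_k^*-\bar I|}{\sqrt{2\log\log n}}=\sigma\quad\text{a.s.}$$

Since $\|n^{-1}\sum_i m_i\|_2=\sigma/\sqrt n$, inequality (5) bounds the root-mean-square error from both sides.

We next show that $\sigma$ cannot be improved. For a representation $W$, let $\mathcal H_W$ be the space of functions $h(s,z,s')$ on the support of $W$ that have mean zero under each row $W(\cdot|s)$. If $h>-1$, then $W_h=W(1+h)$ is a kernel with the same support. Write $\mathbb E_h$ and $\bar I(h)$ for expectation and directed information rate under its stationary law. The *local risk* of a sequence of estimators $\tilde I=(\tilde I_n)$ is

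$$\mathcal R_W(\tilde I)=\sup_{A>0}\ \liminf_{n\to\infty}\ \sup_{h\in\mathcal H_W,\ \|h\|_\infty\le A/\sqrt n}\sqrt n\,\mathbb E_h|\tilde I_n-\bar I(h)|.$$

**Theorem 2.** *Fix a finite-state pair. Every sequence of estimators satisfies*

$$\sup_W\mathcal R_W(\tilde I)\ge\sqrt{2/\pi}\,\sigma,$$

*where $W$ ranges over the representations of the pair. For every $k$ and every $W$, we have $\mathcal R_W(\hat I_k^*)=\sqrt{2/\pi}\,\sigma$.*

The dependence on the relaxation time is also optimal.

**Proposition 2.** *Let $\mathscr P(K,\tau)$ be the class of pairs having a representation with at most $K$ states and relaxation time at most $\tau$. For $K\ge2$, $\tau\ge1$, and $n\ge1$,*

$$c\min\{1,\sqrt{\tau/n}\}\le\inf_{\tilde I_n}\sup_{\mathscr P(K,\tau)}\mathbb E|\tilde I_n-\bar I|\le C_{K,|\mathcal Z|}\min\{1,\sqrt{\tau/n}\}.$$

*Each $\hat I_k^*$ attains the upper bound.*

**Remark 1.** For $\hat I_1$, the proof of Theorem 1(b),(c) uses only that the assignments have worst-case redundancy $O(\log n)$ for the laws of $Z^n$ and $Y^n$. CTW has this property under the hypotheses of [1, Proposition 1], by [1, Lemma 7]. The logarithm in the $L_1$ rate of that proposition can therefore be removed without changing the estimator.

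**Remark 2.** Delaying one component of a finite-state pair gives another finite-state pair, so the results cover reverse directed information and transfer entropy. Taking $\mathbf X=\mathbf Y$ covers the entropy rate of any irreducible finite hidden Markov process.

Table I compares the guarantees.

**Table I. Mean absolute error**

| Estimator | In [1]: pair and output Markov of bounded order | Here: any finite-state pair |
|---|---|---|
| $\hat I_1$ | $O(n^{-1/2}\log n)$ | $(\sqrt{2/\pi}\,\sigma+o(1))\,n^{-1/2}$ |
| $\hat I_2$ | $O(n^{-1/2}(\log n)^{3/2})$ | $(\sqrt{2/\pi}\,\sigma+o(1))\,n^{-1/2}$ |
| $\hat I_3,\hat I_4$ | $o(1)$ | $(\sqrt{2/\pi}\,\sigma+o(1))\,n^{-1/2}$ |

## V. An Algorithm for Markov Pairs

Suppose the pair is Markov of order at most a known $D\ge1$, with no assumption on $\mathbf Y$. We fit the joint chain and derive the law of $\mathbf Y$ from it, as is done for Granger causality in linear models [20]. We evaluate the resulting rate by simulation, as in [21].

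**Algorithm 1.**

1. Let $N(s,z)$ count the indices $D<i\le n$ with $Z_{i-D}^{i-1}=s$ and $Z_i=z$. Put $N(s)=\sum_zN(s,z)$ and $\hat W(z|s)=N(s,z)/N(s)$.
2. If $\hat W$ does not define an irreducible chain on $\{s:N(s)>0\}$, set $\hat I_{\rm pl}=\hat I_{\rm sim}=0$ and stop. Otherwise, define $\hat I_{\rm pl}$ as the directed information rate of the stationary pair with kernel $\hat W$.
3. Simulate $n_1=\lceil n\log(n+1)\rceil$ symbols of that pair. Compute $\imath_{n_1}/n_1$ under $\hat W$ by the forward recursion for hidden Markov models. Clip it to $[0,\log|\mathcal Y|]$ and output it as $\hat I_{\rm sim}$.

For fixed $D$ and alphabets, computing $\hat I_{\rm sim}$ takes $O(n\log n)$ arithmetic operations.

**Theorem 3.** *Let the pair be stationary, ergodic, and Markov of order at most $D$, with canonical representation $W$. Put $\sigma_D=\|\mathbb E[m_1|Z_{1-D}^1]\|_2$. For $\tilde I\in\{\hat I_{\rm pl},\hat I_{\rm sim}\}$,*

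$$\sqrt n(\tilde I_n-\bar I)\Rightarrow N(0,\sigma_D^2),\qquad \mathcal R_W(\tilde I)=\sqrt{2/\pi}\,\sigma_D.$$

*No sequence of estimators has a smaller $\mathcal R_W$. Moreover, $\sigma_D\uparrow\sigma$ as $D\to\infty$, and $\sigma_D=\sigma$ if $\mathbf Y$ is also Markov of order at most $D$.*

The last case is the setting of [6], whose authors note that local asymptotic normality can be used to prove optimality of their plug-in estimator.

## VI. Concluding Remarks

All four estimators of [1] can be made universally consistent and asymptotically optimal over all finite-state pairs, with no Markov assumption on the output.

Two questions remain. The first is computational. If (2) is truncated at $K_0$ states, dynamic programming over transition counts, as in [11], computes $\hat I_1^*$ in time $n^{O(K_0^2|\mathcal Z|)}$ and preserves (5) for $K\le K_0$. Calibration also requires solving a fixed-point problem at each step. We have a nearly linear algorithm only for Markov pairs. The second question is the best dependence on $K$ and $|\mathcal Z|$ in the remainder of (5), which we do not claim to have found.

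## Appendix A: Some Key Lemmas

The lemmas below are used in Appendix B and proved in Appendix C.

**Lemma 1.** *Let $P_{\mathcal G}$ be the conditional pmf of $Z^n$ given a $\sigma$-field $\mathcal G$, let $Q$ be a nonrandom pmf on $\mathcal Z^n$, and put*

$$U=\log\frac{P_{\mathcal G}(Y^n\|X^n)}{Q(Y^n\|X^n)}.$$

*(a) If $\mathbb E[P_{\mathcal G}(Z^n)/Q(Z^n)]\le\kappa$, then $\mathbb P(|U|>\log\kappa+t)\le2e^{-t/2}$ for $t\ge0$, and $\|U\|_2\le\log\kappa+4$.*

*(b) Suppose $Q$ is the law of $Z^n$, and $\mathcal G$ and $Z^n$ are conditionally independent given a random variable with $J$ values. Then (a) applies with $\kappa=J$.*

*Both parts apply to $Y^n$ alone, by taking $X$ constant.*

**Lemma 2.** *If $P$ is generated by a $K$-state kernel on $\mathcal A$, $|\mathcal A|\ge2$, from any initial distribution, then the mixture (2) satisfies*

$$P(a^n)\le(n+1)^{2K^2|\mathcal A|}R(a^n).$$

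*The mixture is universal and pointwise universal.*

**Lemma 3.** *Fix a representation and put $b=\tau\log|\mathcal Z|+\log K$. Then $|\mathbb E\imath_n-n\bar I|\le2\log K+8$. There are martingale differences $m_i=m_0\circ T^i$ for $(\mathcal F_i)$ such that*

$$\imath_n=n\bar I+\sum_{i=1}^nm_i+r_n,\tag{6}$$

*where $\|m_1\|_2^2\le Cb\log|\mathcal Y|$, $\sup_n\|r_n\|_2\le Cb$, and $r_n=o(\sqrt n)$ almost surely.*

By orthogonality of martingale differences, boundedness of $\|r_n\|_2$ determines $(m_i)$ uniquely once the filtration is given. For $h\in\mathcal H_W$, write $h_i=h(S_{i-1},Z_i,S_i)$. Define $\bar m\in\mathcal H_W$ and $\sigma_W$ by

$$\bar m_1=\mathbb E[m_1|S_0,Z_1,S_1],\qquad\sigma_W=\|\bar m_1\|_2.$$

**Lemma 4.** *As $h\to0$ in $\mathcal H_W$, we have $\bar I(h)=\bar I+\mathbb E[m_1h_1]+o(\|h\|_\infty)$.*

**Lemma 5.** *(a) Every sequence of estimators has $\mathcal R_W(\tilde I)\ge\sqrt{2/\pi}\,\sigma_W$.*

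*(b) Let $(d_i)$ be $(m_i)$ or $(\bar m_i)$. If $\|\sqrt n(\tilde I_n-\bar I)-n^{-1/2}\sum_{i=1}^nd_i\|_2\to0$, then $\mathcal R_W(\tilde I)=\sqrt{2/\pi}\,\|d_1\|_2$.*

**Lemma 6.** *Let $R$ be an assignment on $\mathcal A$ with positive conditional probabilities, and let $0<B_1\le B_2\le\cdots$. For each history $a^{i-1}$, let $\xi_i(p,a)$ be continuous in the pmf $p$, with $|\xi_i|\le B_i$ and $\sum_ap(a)\xi_i(p,a)=0$. One can choose pmfs $p_i$, depending on $a^{i-1}$, so that for all $n$ and $a^n$*

$$\Big|\sum_{i=1}^n\xi_i(p_i,a_i)\Big|\le5B_nn^{1/3},\qquad\prod_{i=1}^np_i(a_i)\ge e^{-n^{1/3}}R(a^n).$$

We also use the following published results.

- **Consistency** [1, Theorem 1]. If $Q,Q'$ are universal and pointwise universal, then $\hat I_1\to\bar I$ almost surely and in $L_1$ for every stationary ergodic pair.
- **Martingale limit theorems** [22], [23]. Stationary ergodic martingale differences $d_i$ of variance $v^2<\infty$ satisfy $n^{-1/2}\sum_{i\le n}d_i\Rightarrow N(0,v^2)$ and $\limsup|\sum_{i\le n}d_i|/\sqrt{2n\log\log n}=v$ almost surely.
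- **Local asymptotic minimax theorem** [24, Theorem 3.11.5]. Suppose that, for each $a\in\mathbb R$, $\log(dP_{n,a}/dP_{n,0})=a\Delta_n-a^2J/2+o_P(1)$, where $\Delta_n\Rightarrow N(0,J)$ under $P_{n,0}$ and $J>0$. Suppose also that $\sqrt n(\psi_n(a)-\psi_n(0))\to a\dot\psi$. Then every sequence of estimators satisfies
$$\sup_{F\text{ finite}}\liminf_n\max_{a\in F}\sqrt n\,\mathbb E_{n,a}|\tilde I_n-\psi_n(a)|\ge\sqrt{2/\pi}\,|\dot\psi|/\sqrt J.$$
- **Knaster–Kuratowski–Mazurkiewicz (KKM) lemma** [25]. Let $F_a$, $a\in\mathcal A$, be closed sets of pmfs on $\mathcal A$. If every pmf $p$ lies in some $F_a$ with $p(a)>0$, then $\bigcap_aF_a\ne\emptyset$.

## Appendix B: Proofs of Theorems and Propositions

### A. Proof of Proposition 1

Put $\gamma_i=(i+1)^{-2}$. For a pmf $p$, let $p^{[i]}$ be the mixture of $p$ and the uniform pmf with weights $1-\gamma_i$ and $\gamma_i$.

Consider a score $f_i(q,a)$, possibly depending on the history. Assume that on pmfs of the form $q=p^{[i]}$ it is continuous and bounded by $C\log(i|\mathcal Z|)$. Apply Lemma 6 to

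$$\xi_i(p,a)=f_i(p^{[i]},a)-\sum_{a'}p(a')f_i(p^{[i]},a'),$$

and use $q_i=p_i^{[i]}$ as the assignment. Since $\prod_i(1-\gamma_i)=1/2$, the bound (3) holds. Since $\sum_i\gamma_i\sup|f_i|\le C\log|\mathcal Z|$, we also have

$$\Big|\sum_{i=1}^n\Big[f_i(q_i,a_i)-\sum_aq_i(a)f_i(q_i,a)\Big]\Big|\le Cn^{1/3}\log(n|\mathcal Z|).\tag{7}$$

First construct $Q'$ in this way from $R'$, with score $\log q'(y)$. Let $e_n'$ be the corresponding sum in (7).

Next construct $Q$ from $R$. The pmf $q_i'$ is determined by $z^{i-1}$, so the score may depend on it. With $\ell(x,y)=\log(q(y|x)/q_i'(y))$, take

$$f_i(q,(x,y))=\begin{cases}\log q(y|x),&k=2,\\ \ell(x,y)-\sum_{y'}q(y'|x)\ell(x,y'),&k=3,\\ \ell(x,y),&k=4.\end{cases}$$

All the probabilities inside logarithms are at least $\gamma_i/|\mathcal Z|$, so these scores are admissible. Let $e_n$ be the corresponding sum in (7).

By the definitions of the estimators, $n(\hat I_1-\hat I_k)$ equals $e_n-e_n'$ for $k=2$, and equals $e_n$ for $k=3,4$. For $k=3$, note that the score has mean zero under $q$. This proves (4). ∎

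### B. Proof of Theorem 1

Let $Q,Q'$ be the assignments defining $\hat I_k^*$, and let $\hat I_1$ be computed from them. By Lemma 2 and (3), they are universal and pointwise universal. Part (a) follows from [1, Theorem 1] and (4).

For a finite-state pair, write

$$n\hat I_1-\imath_n=\log\frac{P(Y^n)}{Q'(Y^n)}-\log\frac{P(Y^n\|X^n)}{Q(Y^n\|X^n)}.$$

The process $\mathbf Y$ is also generated by a $K$-state kernel. By Lemma 2 and (3), Lemma 1(a) applies to both terms with trivial $\mathcal G$ and

$$\log\kappa=2K^2|\mathcal Z|\log(n+1)+\mathbf 1_{\{k\ge2\}}(n^{1/3}+\log2).$$

Together with (4), this gives

$$\|n\hat I_k^*-\imath_n\|_2\le CK^2|\mathcal Z|\log(n+1)+C\,\mathbf 1_{\{k\ge2\}}\,n^{1/3}\log(n|\mathcal Z|).\tag{8}$$

Lemma 3 shows that $\operatorname{Var}(\imath_n)/n\to\|m_1\|_2^2$ and bounds this limit. Combining (6) and (8) gives (5), which proves (b).

The central limit theorem in (c) follows from (5). The absolute moments converge because the second moments are bounded. Finally, Lemma 1(a) with $t=4\log n$, the Borel–Cantelli lemma, and (4) give $n\hat I_k^*-\imath_n=o(\sqrt n)$ almost surely. The law of the iterated logarithm then follows from (6). ∎

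### C. Proof of Theorem 2

The equality follows from (5) and Lemma 5(b).

For the lower bound, start from any representation. For $L\ge1$, use as a new state the path $(S_{i-L},Z_{i-L+1},S_{i-L+1},\dots,Z_i,S_i)$, restricted to paths of positive probability. This gives an irreducible representation $W^{(L)}$ with the same filtration, and hence the same $m_i$. By martingale convergence,

$$\sigma_{W^{(L)}}=\big\|\mathbb E[m_1|S_{-L},Z_{-L+1},\dots,Z_1,S_1]\big\|_2\uparrow\|m_1\|_2=\sigma.$$

Now apply Lemma 5(a) to $W^{(L)}$ and let $L\to\infty$. ∎

### D. Proof of Proposition 2

For $\tau\le n$, the upper bound follows from Theorem 1(b). For $\tau>n$, it follows from (8) and the bound $\|\imath_n\|_2\le Cn\log|\mathcal Y|$, a consequence of (10) below.

For the lower bound, use binary symbols and two states $a,a'$. Let $Y_i$ be a fair bit independent of the past.

- In state $a$, the bit $X_i$ differs from $Y_i$ with probability $\alpha$, independently of $Y_i$. The state changes exactly when they differ.
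- In state $a'$, the bit $X_i$ is Bernoulli$(\beta)$ and independent of $Y_i$. The state changes exactly when $X_i=1$.

The relaxation time is $\max\{1,1/(\alpha+\beta)\}$. The symbol $(1,1)$ leads to state $a$ from either state, and the next state is a function of the current state and symbol. The infinite past therefore determines the state, so

$$\bar I=\frac{\beta}{\alpha+\beta}\big(\log2-H_b(\alpha)\big),$$

where $H_b$ is the binary entropy.

Take $\alpha=1/(4\tau)$, $\beta_0=3/(4\tau)$, and $\beta_1=(1+\delta)\beta_0$, with $\delta=\frac16\min\{1,\sqrt{\tau/n}\}$. Both pairs lie in $\mathscr P(2,\tau)$, and their rates differ by at least $c\delta$. By the chain rule, the relative entropy between their laws of $(S_0,Z^n)$ is at most

$$C\delta^2+n\frac{(\beta_1-\beta_0)^2}{\beta_0(1-\beta_0)}\le C\delta^2(1+n/\tau)\le C.$$

Any test between two laws at relative entropy $d$ has maximal error probability at least $e^{-d}/4$ [26, Theorem 2.2]. Hence every estimator has mean absolute error at least $c\delta$ under one of the two pairs. ∎

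### E. Proof of Theorem 3

Here $\sigma_W=\sigma_D$. By Lemma 5 and the martingale central limit theorem, the claims about limits and risks follow once we verify the hypothesis of Lemma 5(b) with $d_i=\bar m_i$. Implied constants may depend on $W$.

Let $E_n$ be the event that $N(s,z)\ge n\mu(s)W(z|s)/2$ for all $(s,z)$. By the standard large-deviation bound for finite irreducible chains, $\mathbb P(E_n^c)$ is exponentially small. The estimators are bounded, so $E_n^c$ contributes negligibly. On $E_n$ we have $\hat W=W_{\hat h}$, where

$$\hat h(s,z)=\frac{N(s,z)-N(s)W(z|s)}{N(s)W(z|s)}.$$

The numerator is a martingale with bounded increments. Hence $\sqrt n\,\|\hat h\|_\infty\mathbf 1_{E_n}$ is bounded in $L_4$.

Put $\lambda(h)=\mathbb E[m_1h_1]$. By Lemma 4 and the boundedness of $\bar I(h)$,

$$|\bar I(h)-\bar I-\lambda(h)|\le\|h\|_\infty\,\omega(h),$$

where $\omega$ is bounded and tends to zero as $h\to0$. Hölder's inequality shows that $\hat I_{\rm pl}-\bar I-\lambda(\hat h)$ is $o(n^{-1/2})$ in $L_2$ on $E_n$.

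Because $\bar m$ has mean zero in each row,

$$\lambda(\hat h)=\sum_s\frac{\mu(s)}{N(s)}\sum_{i=D+1}^n\mathbf 1_{\{S_{i-1}=s\}}\bar m_i.$$

Each inner sum is $O(\sqrt n)$ in $L_4$. On $E_n$, the ratio $n\mu(s)/N(s)$ is bounded and tends to $1$ in probability. Thus $\lambda(\hat h)=n^{-1}\sum_{i\le n}\bar m_i+o(n^{-1/2})$ in $L_2$ on $E_n$, as required.

The relaxation time of $W_h$ is bounded on a neighborhood of $h=0$, and $\hat h$ lies in that neighborhood with probability $1-O(n^{-2})$. Applying Lemma 3 conditionally to $\hat W$ gives

$$\|\hat I_{\rm sim}-\hat I_{\rm pl}\|_2=O(n_1^{-1/2}+n^{-1})=o(n^{-1/2}).$$

So the hypothesis also holds for $\hat I_{\rm sim}$.

The canonical representations of all orders at least $D$ share one filtration, so $\sigma_D\uparrow\sigma$ by martingale convergence. Finally, suppose $\mathbf Y$ is Markov of order at most $D$. In the proof of Lemma 3 below, $g_1$ is then a function of $Z_{1-D}^1$, and each $u_n$, hence also $u$, is a function of $S_0$. Therefore $m_1=\bar m_1$ and $\sigma_D=\sigma$. ∎

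## Appendix C: Proofs of Technical Lemmas

### A. Proof of Lemma 1

Put $V=\log\big(P_{\mathcal G}(X^n\|Y^{n-1})/Q(X^n\|Y^{n-1})\big)$. As observed in [1], multiplying causally conditional factors taken from two different laws gives a pmf. Hence

$$\mathbb E[e^{-U}|\mathcal G]\le\sum_{z^n}Q(y^n\|x^n)P_{\mathcal G}(x^n\|y^{n-1})=1.$$

Likewise $\mathbb Ee^{-V}\le1$. The hypothesis says that $\mathbb Ee^{U+V}\le\kappa$, and Jensen's inequality gives $\kappa\ge1$. By Cauchy–Schwarz,

$$\mathbb Ee^{U/2}\le(\mathbb Ee^{U+V})^{1/2}(\mathbb Ee^{-V})^{1/2}\le\sqrt\kappa.$$

Markov's inequality, applied to $e^{-U}$ and $e^{U/2}$, gives the tail bound. Integrating it gives $\mathbb E(|U|-\log\kappa)_+^2\le16$, which proves (a).

For (b), let $\Theta$ be the variable with $J$ values. Then $P_{\mathcal G}(z^n)=\mathbb E[P(z^n|\Theta)\,|\,\mathcal G]$, so Jensen's inequality gives

$$\mathbb E\frac{P_{\mathcal G}(Z^n)}{P(Z^n)}=\sum_{z^n}\frac{\mathbb E[P_{\mathcal G}(z^n)^2]}{P(z^n)}\le\sum_{\theta,z^n}P(z^n|\theta)P(\theta|z^n)\le J.\qquad∎$$

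### B. Proof of Lemma 2

Fix a state path and put $d=K|\mathcal A|$. Suppose the $d$ entries of one row are used $n_1,\dots,n_d$ times, with total $N\le n$. The uniform average of $\prod_jw_j^{n_j}$ over the simplex is

$$\binom{N+d-1}{d-1}^{-1}\binom{N}{n_1,\dots,n_d}^{-1}.$$

This is at least $(n+1)^{-d}\prod_jw_j^{n_j}$ for every pmf $w$. Multiplying over rows and summing over paths gives $P\le K(n+1)^{K^2|\mathcal A|}R_K$. The stated bound follows because $K^2(K+1)\le4^{K^2}$.

For a stationary $P$, apply the bound to its Markov approximation of order $j$. It shows that $\limsup-n^{-1}\log R(A^n)\le H(A_0|A_{-j}^{-1})$, both in expectation and, for ergodic $P$, almost surely. Letting $j\to\infty$ gives universality. With the Shannon–McMillan–Breiman theorem, it also gives pointwise universality. ∎

### C. Proof of Lemma 3

*Step 1: passing to the infinite past.* Define

$$g_i=\log\frac{P(Y_i|X_i,Z_{-\infty}^{i-1})}{P(Y_i|Y_{-\infty}^{i-1})},\qquad G_n=\sum_{i=1}^ng_i.$$

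The sequence $(g_i)$ is stationary with mean $\bar I$. The difference $G_n-\imath_n$ is a difference of two variables of the form in Lemma 1. One is for $Z^n$ with $\mathcal G=\sigma(Z_{-\infty}^0)$, and the other is for $Y^n$ with $\mathcal G=\sigma(Y_{-\infty}^0)$. In both cases $S_0$ makes the past and future conditionally independent. Lemma 1 and the Borel–Cantelli lemma give

$$\|G_n-\imath_n\|_2\le2\log K+8,\qquad G_n-\imath_n=O(\log n)\ \text{a.s.}\tag{9}$$

This proves the claim about $\mathbb E\imath_n$.

If $p$ is any conditional pmf of $Y_i$, then $\mathbb P(-\log p(Y_i)>\log|\mathcal Y|+t)\le e^{-t}$. Consequently

$$\|g_0\|_2,\quad\|\imath_1\|_2,\quad\|\imath_{n+1}-\imath_n\|_2\ \le\ C\log|\mathcal Y|.\tag{10}$$

*Step 2: the effect of the initial state.* The variable $\imath_{n+1}-\imath_n\circ T-\imath_1$ is again a difference of two variables of the form in Lemma 1. Here the block is $Z_2^{n+1}$ or $Y_2^{n+1}$, and the conditioning is on $Z_1$ or $Y_1$, respectively. These take at most $|\mathcal Z|$ values. Lemma 1 and (10) therefore give

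$$\|\imath_n-\imath_n\circ T\|_2\le C\log|\mathcal Z|.$$

Let $v_n(s)=\mathbb E[\imath_n|S_0=s]$. By the Markov property,

$$(v_n-Mv_n)(S_0)=\mathbb E[\imath_n-\imath_n\circ T\,|\,S_0].$$

So (1) gives $\|v_n(S_0)-\mathbb E\imath_n\|_2\le C\tau\log|\mathcal Z|$. Since $\mathbb E[\imath_n|\mathcal F_0]=v_n(S_0)$, we conclude from (9) that

$$u_n:=\mathbb E[G_n-n\bar I\,|\,\mathcal F_0]\quad\text{satisfies}\quad\sup_n\|u_n\|_2\le Cb.$$

*Step 3: the martingale.* On $L_2(\mathcal F_0)$, consider the contraction $\Pi f=\mathbb E[f\circ T|\mathcal F_0]$. With $\bar g=g_0-\bar I$, we have $u_n=\sum_{j=1}^n\Pi^j\bar g$. The averages $\bar u_N=N^{-1}\sum_{n=1}^Nu_n$ therefore satisfy

$$\bar u_N-\Pi\bar u_N=\Pi\bar g-\frac{u_{N+1}-u_1}{N}\longrightarrow\Pi\bar g.$$

They are bounded, so they have a weak limit point $u$. It satisfies $\|u\|_2\le Cb$ and $u=\Pi(\bar g+u)$. Define

$$m_i=(\bar g+u)\circ T^i-u\circ T^{i-1}.$$

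Then $\mathbb E[m_i|\mathcal F_{i-1}]=0$, and (6) holds with $r_n=(\imath_n-G_n)+u-u\circ T^n$.

The bounds on $r_n$ follow from (9) and from $u\in L_2$, which implies $u\circ T^n=o(\sqrt n)$ almost surely. Finally,

$$\|m_1\|_2^2=\|\bar g+u\|_2^2-\|u\|_2^2\le\|\bar g\|_2^2+2\|\bar g\|_2\|u\|_2\le Cb\log|\mathcal Y|.\qquad∎$$

### D. Proof of Lemma 4

Implied constants may depend on $W$. Put $\varepsilon=\|h\|_\infty\le1/2$, and let $\mu_h$ be the stationary state distribution of $W_h$. The likelihood ratio of $(S_0^n,Z^n)$ under $W_h$ relative to $W$ is

$$L_n=\frac{\mu_h(S_0)}{\mu(S_0)}\prod_{i=1}^n(1+h_i).$$

This is a martingale of mean one. Since $\mathbb E[(1+h_i)^4|\mathcal F_{i-1}]\le1+11\varepsilon^2$,

$$\|L_n\|_4\le\frac{e^{3n\varepsilon^2}}{\min_s\mu(s)}.\tag{11}$$

Choose $n=\lfloor\varepsilon^{-2}\rfloor$, so that $\|L_n\|_4=O(1)$. By Jensen's inequality,

$$\mathbb E_h[P_h(Z^n)/P(Z^n)]\le\mathbb EL_n^2=O(1),$$

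and the same holds for $Y^n$. Let $\imath_n^h$ be the directed information density of $W_h$. Lemma 1(a), applied under $P_h$ with $Q=P$, gives $\mathbb E_h|\imath_n^h-\imath_n|=O(1)$. The first claim of Lemma 3 for $W_h$, followed by (6) for $W$, now yields

$$n\bar I(h)=\mathbb E[L_n\imath_n]+O(1)=n\bar I+\sum_{i=1}^n\mathbb E[L_nm_i]+O(1).$$

Put $w_i=\mathbb E[h_im_i|\mathcal F_{i-1}]$. The martingale properties give

$$\mathbb E[L_nm_i]=\mathbb E[L_{i-1}(1+h_i)m_i]=\mathbb E[L_{i-1}w_i]=\mathbb E[L_nw_i].$$

Therefore

$$\bar I(h)-\bar I=\mathbb E\Big[L_n\cdot\frac1n\sum_{i=1}^nw_i\Big]+O(\varepsilon^2).$$

The stationary sequence $(w_i)$ depends linearly on $h$. Applying the mean ergodic theorem to a basis of the finite-dimensional space $\mathcal H_W$ gives

$$\Big\|\frac1n\sum_{i=1}^nw_i-\mathbb E[m_1h_1]\Big\|_2=o(\varepsilon).$$

Cauchy–Schwarz and $\mathbb EL_n=1$ complete the proof. ∎

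### E. Proof of Lemma 5

Let $h=\eta^{(n)}/\sqrt n$, where $\eta^{(n)}\to\eta$ in $\mathcal H_W$. Then $\mu_h\to\mu$. Taylor expansion and the ergodic theorem give

$$\log L_n=\frac1{\sqrt n}\sum_{i=1}^n\eta_i-\frac12\mathbb E\eta_1^2+o_P(1),\tag{12}$$

and Lemma 4 gives

$$\sqrt n(\bar I(h)-\bar I)\to\mathbb E[m_1\eta_1].\tag{13}$$

For (a), we may assume $\sigma_W>0$. Take $\eta^{(n)}=a\bar m$ for $a\in\mathbb R$. By (12) and (13), the local asymptotic minimax theorem applies with $J=\dot\psi=\sigma_W^2$. This proves (a), even for estimators that observe the states.

For (b), put $\zeta_n=\sqrt n(\tilde I_n-\bar I)$. By compactness, it suffices to find the limiting risk along subsequences with $\eta^{(n)}\to\eta$. By (12) and the martingale central limit theorem, $(\zeta_n,\log L_n)$ is asymptotically jointly normal under $P$, with covariance

$$\mathbb E[d_1\eta_1]=\mathbb E[m_1\eta_1].$$

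Le Cam's third lemma [24] says that passing to $P_h$ shifts the limiting mean of $\zeta_n$ by this covariance and leaves its variance unchanged. By (13), under $P_h$,

$$\sqrt n(\tilde I_n-\bar I(h))\Rightarrow N(0,\|d_1\|_2^2).$$

Hölder's inequality and (11) give $\mathbb E_h|\zeta_n|^{3/2}\le\|L_n\|_4\|\zeta_n\|_2^{3/2}=O(1)$. Hence the first absolute moments converge, which proves (b). ∎

### F. Proof of Lemma 6

Let $\rho(s)=s^2$ for $|s|\le1/2$, and $\rho(s)=|s|-1/4$ otherwise. Put $\phi=(1-\rho)_+$. This continuous function is nonincreasing in $|s|$, has $\phi(0)=1$, and is positive exactly when $|s|<5/4$.

We first show that, if $\mathbb E\xi=0$ and $|\xi|\le\delta\le1/4$, then

$$\mathbb E\phi(s+\xi)\ge(1-2\delta^2)\phi(s)\quad\text{for all }s.\tag{14}$$

If $|s|\le3/4$, then $\phi(s)\ge1/2$. Since $\rho'$ is $2$-Lipschitz, $\phi(s+\xi)\ge\phi(s)-\rho'(s)\xi-\xi^2$, and (14) follows. If $|s|>3/4$, then $s+\xi$ stays in a half-line on which $\phi$ is convex, and Jensen's inequality gives (14).

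Set $\Lambda_i=4B_ii^{1/3}$ and $c_i=1-i^{-2/3}/8$. We construct the $p_i$ recursively, writing

$$\Sigma_i=\sum_{j\le i}\xi_j(p_j,a_j),\qquad\Phi_i=\phi(\Sigma_i/\Lambda_i),\qquad\Phi_0=1.$$

Given $a^{i-1}$, define the closed sets

$$F_a=\Big\{p:\ p(a)\,\phi\Big(\frac{\Sigma_{i-1}+\xi_i(p,a)}{\Lambda_i}\Big)\ge c_i\Phi_{i-1}R(a|a^{i-1})\Big\}.$$

By (14) with $\delta=i^{-1/3}/4$, and because $\Lambda_i$ is nondecreasing, every pmf $p$ satisfies

$$\sum_ap(a)\,\phi\Big(\frac{\Sigma_{i-1}+\xi_i(p,a)}{\Lambda_i}\Big)\ge c_i\,\phi\Big(\frac{\Sigma_{i-1}}{\Lambda_i}\Big)\ge c_i\Phi_{i-1}.$$

The numbers $R(a|a^{i-1})$ sum to at most one over the support of $p$. Hence $p\in F_a$ for some $a$ in that support. By the KKM lemma, we may choose $p_i\in\bigcap_aF_a$.

Whichever symbol $a_i$ occurs, we then have $p_i(a_i)\Phi_i\ge c_i\Phi_{i-1}R(a_i|a^{i-1})$. By induction,

$$\Phi_n\prod_{i=1}^np_i(a_i)\ge R(a^n)\prod_{i=1}^nc_i\ge e^{-n^{1/3}}R(a^n)>0.$$

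Here we used $\log c_i\ge-i^{-2/3}/7$ and $\sum_{i\le n}i^{-2/3}\le3n^{1/3}$. Since $\Phi_n\le1$, the second claim of the lemma follows. Since $\Phi_n>0$, we have $|\Sigma_n|<\frac54\Lambda_n=5B_nn^{1/3}$, which is the first. ∎

## References

[1] J. Jiao, H. H. Permuter, L. Zhao, Y.-H. Kim, and T. Weissman, "Universal estimation of directed information," *IEEE Trans. Inf. Theory*, vol. 59, 2013; arXiv:1201.2334.

[2] H. Marko, "The bidirectional communication theory—a generalization of information theory," *IEEE Trans. Commun.*, vol. 21, 1973.

[3] J. L. Massey, "Causality, feedback, and directed information," in *Proc. Int. Symp. Inf. Theory Appl.*, 1990.

[4] G. Kramer, *Directed Information for Channels with Feedback*, dissertation, ETH Zurich, 1998.

[5] D. Tsur, O. Sabag, N. Kashyap, H. Permuter, and G. Kramer, "Directed information: Estimation, optimization and applications in communications and causality," arXiv:2602.09711, 2026.

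[6] I. Kontoyiannis and M. Skoularidou, "Estimating the directed information and testing for causality," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[7] G. Schamberg and T. P. Coleman, "On the bias of directed information estimators," arXiv:1902.00580, 2019.

[8] D. Gabrielli, A. Galves, and D. Guiol, "Fluctuations of the empirical entropies of a chain of infinite order," arXiv:cond-mat/0308508, 2003.

[9] J. O. Santana and R. F. Ferreira, "Concentration of empirical entropy and transfer entropy for non-regular chains with unbounded memory," arXiv:2609.32713, 2026.

[10] T. Schürmann, "Predictive self-entropy in Dirichlet universal coding: A factor-two central limit theorem and a Markov extension," arXiv:2611.31297, 2026.

[11] Y. Han, T. Jiang, and Y. Wu, "Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes," arXiv:2404.15454, 2024.

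[12] J. Birch, "Approximations for the entropy for functions of Markov chains," *Ann. Math. Statist.*, vol. 33, 1962.

[13] G. Han, "Limit theorems in hidden Markov models," arXiv:1102.0365, 2011.

[14] N. T. A. Haydn, "The central limit theorem for uniformly strong mixing measures," arXiv:0903.1325, 2009.

[15] M. I. Gordin, "The central limit theorem for stationary processes," *Soviet Math. Dokl.*, vol. 10, 1969.

[16] G. Han and B. Marcus, "Analyticity of entropy rate of hidden Markov chains," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[17] V. Vovk, A. Takemura, and G. Shafer, "Defensive forecasting," arXiv:cs/0505083, 2005.

[18] M. Braverman, X. Chen, S. Kakade, K. Narasimhan, C. Zhang, and Y. Zhang, "Calibration, entropy rates, and memory in language models," in *Proc. ICML*, 2020.

[19] S. Chatterjee, "Spectral gap of nonreversible Markov chains," arXiv:2310.10876, 2023.

[20] L. Barnett and A. K. Seth, "The MVGC multivariate Granger causality toolbox," *J. Neurosci. Methods*, vol. 223, 2014.

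[21] D. M. Arnold, H.-A. Loeliger, P. O. Vontobel, A. Kavčić, and W. Zeng, "Simulation-based computation of information rates for channels with memory," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[22] P. Billingsley, "The Lindeberg–Lévy theorem for martingales," *Proc. Amer. Math. Soc.*, vol. 12, 1961.

[23] W. F. Stout, "The Hartman–Wintner law of the iterated logarithm for martingales," *Ann. Math. Statist.*, vol. 41, 1970.

[24] A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*. Springer, 1996.

[25] B. Knaster, C. Kuratowski, and S. Mazurkiewicz, "Ein Beweis des Fixpunktsatzes für n-dimensionale Simplexe," *Fund. Math.*, vol. 14, 1929.

[26] A. B. Tsybakov, *Introduction to Nonparametric Estimation*. Springer, 2009.
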